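\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\borel}{\mathsf{BOREL}}
\newcommand{\baire}{\mathsf{BAIRE}}
\newcommand{\bin}{\mathsf{BAIRE}_{\mathrm{in}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\rel}[1]{\langle #1\rangle}

\title{Distributed Algorithms and Baire Measurable Combinatorics\\ on Forests of Prescribed Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

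\begin{document}
\maketitle

\begin{abstract}
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky proved that a locally checkable labeling problem on $\Delta$-regular forests has Baire measurable solutions exactly when it can be solved in $O(\log n)$ rounds of the LOCAL model. We extend this equality to every complexity class above $\log n$. For $k-1<\alpha<k$, a problem can be solved in $O(n^{1/k})$ rounds if and only if it has a Baire measurable solution, or equivalently a Borel one, on every Borel forest of growth $O(r^\alpha)$. Every superpolynomial growth bound gives $O(\log n)$ in the Baire setting, so the original theorem is a special case. For subexponential growth, the correspondence also holds for problems with inputs, provided that the solution depends continuously on the input. If one asks only for a solution for each Borel input, then Baire solvability on regular forests becomes undecidable, and in fact $\Pi^1_2$-hard.
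\end{abstract}

\section{Introduction}

Distributed computing and measurable combinatorics both ask when a \emph{locally checkable labeling (LCL) problem} \cite{NS} can be solved without central coordination. In the $\local$ model \cite{Lin}, the vertices of an $n$-vertex graph must choose their labels after a few rounds of communication. In measurable combinatorics, the graph lives on a Polish space and the labeling must be Borel, or Borel outside a small set. Bernshteyn \cite{Ber} showed that fast algorithms produce such labelings. Converse statements are rarer.

On forests, the deterministic complexity of a solvable LCL problem is $O(1)$, $\Theta(\log^*n)$, $\Theta(\log n)$ or $\Theta(n^{1/k})$ for an integer $k\ge1$; see \cite{CP,Cha} and the references in \cite{BCG}. For problems without inputs on $\Delta$-regular forests, Brandt et al.\ \cite{BCG} matched the first three classes with classes from measurable combinatorics. Their main theorem is
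\begin{equation}\label{eq:old}
\local(O(\log n))=\baire ,
\end{equation}
and its proof shows that membership in this class is decidable. Weilacher \cite{W24} later described the same class in terms of computable solutions.

This leaves two directions open. First, the infinitely many classes $\Theta(n^{1/k})$ lie outside $\baire$. They have combinatorial descriptions \cite{Cha,BBC}, but to our knowledge no measurable counterpart was known. Second, \eqref{eq:old} says nothing about inputs. Baire solvability with Borel inputs was classified on oriented paths by Greb\'ik and Rozho\v{n} \cite{GR}. There it is more powerful than fast algorithms, but still decidable.

\subsection*{The results}

We obtain the missing classes by restricting the growth of the forest. Fix $\Delta\ge3$ and let $g:\N\to[1,\infty)$. Write $\borel[g]$ and $\baire[g]$ for the classes of problems with a Borel, respectively Baire measurable, solution on every Borel forest whose balls of radius $r$ have size $O(g(r))$. Vertices of degree less than $\Delta$ are completed by virtual half-edges, as in the finite forests of \cite{BCG}. Call $g$ \emph{superpolynomial} if $g(r)/r^k\to\infty$ for all $k$, and \emph{subexponential} if $g(r)=2^{o(r)}$.

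\begin{theorem}\label{thm:main}
The following hold for LCL problems without inputs on $\Delta$-regular forests.
\begin{enumerate}
\item If $k\ge1$, $g(r)/r^{k-1}\to\infty$ and $g(r)/r^k\to0$, then
\[\local(O(n^{1/k}))=\borel[g]=\baire[g].\]
\item If $g$ is superpolynomial and subexponential, then
\[\local(O(\log n))=\borel[g]=\baire[g].\]
\item If $g$ is any superpolynomial function, then $\local(O(\log n))=\baire[g]$.
\end{enumerate}
\end{theorem}

The case $g(r)=\Delta^r$ is \eqref{eq:old}. By part 1, the exponent of a problem $\Pi$ of complexity $\Theta(n^{1/k})$ is a growth threshold:
\[k=\sup\{\alpha:\Pi\in\baire[r^\alpha]\}.\]
Together with \cite{BBC}, it also follows that membership in $\borel[r^\alpha]$ is decidable in polynomial time for each noninteger $\alpha>0$.

The theorem explains why \eqref{eq:old} holds. An $O(\log n)$-round algorithm cannot be run on the infinite regular tree. It can be run on forests of polynomial growth, and these already contain every obstruction to a Baire measurable solution. This gives a short new proof of the hard direction of \eqref{eq:old} (Proposition~\ref{pr:full}).

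Next we allow inputs, which brings in all LCL problems on forests of bounded degree. We ask for a \emph{scheme}, that is, a solution that depends measurably on the vertex and continuously on the input (Definition~\ref{def:scheme}). Without inputs a scheme is just a solution, so we keep the notation $\borel[g]$ and $\baire[g]$.

\begin{theorem}\label{thm:inputs}
Parts 1 and 2 of Theorem~\ref{thm:main} hold for all LCL problems with inputs.
\end{theorem}

Part 3 fails with inputs, and $\baire[r]$ is not a $\local$ class (Section~\ref{ss:examples}). We do not determine $\baire[r^\alpha]$ for positive integers $\alpha$.

One could instead follow \cite{GR} and let $\bin$ be the class of problems with a Baire measurable solution for every Borel forest and every Borel input. This class has no finite combinatorial description.

\begin{theorem}\label{thm:hard}
For every $\Delta\ge3$, membership in $\bin$ is $\Pi^1_2$-hard under computable many-one reductions. In particular, it is undecidable.
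\end{theorem}

In contrast, membership in $\local(O(\log n))$ remains decidable with inputs \cite{CP}.

\medskip
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:chain} reduces Theorems~\ref{thm:main} and~\ref{thm:inputs} to a Baire category argument, which is given in Section~\ref{sec:nec}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for the ball of radius $r$ around $x$, and we compose relations from left to right. Let $\Gamma=\langle s_1,\dots,s_\Delta\mid s_j^2=1\rangle$. Its Cayley graph $T$, with edges $\{\gamma,\gamma s_j\}$, is the infinite $\Delta$-regular tree with a proper edge coloring. The group $\Gamma$ acts on $T$ by left translation, and hence on labelings of $T$.

\subsection{Local problems on $\Delta$-regular forests}

A \emph{$\Delta$-regular forest} is an acyclic graph in which every vertex has $\Delta$ half-edges, some of which are paired to form the edges. Unpaired half-edges are \emph{virtual}. Unlike \cite{BCG}, we allow virtual half-edges in infinite forests, since otherwise the growth is always exponential.

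\begin{definition}[LCL problem]
An \emph{LCL problem} is a tuple $\Pi=(I,\Sigma,\V,\E)$. Here $I$ and $\Sigma$ are nonempty finite sets, $\V$ is a set of size-$\Delta$ multisets over $I\times\Sigma$, called \emph{configurations}, and $\E\subseteq\Sigma^2$ is symmetric. An \emph{input} labels the half-edges by $I$. A \emph{solution} for this input labels them by $\Sigma$, so that the input--label pairs at each vertex form a configuration and the two labels on each edge are related by $\E$. The problem is \emph{without inputs} if $|I|=1$.
\end{definition}

Problems with a larger checking radius are brought to this form by letting labels record neighborhoods. Constraints that depend on the degree are expressed by an input that switches a half-edge off.

\subsection{The $\local$ model}

The vertices of an $n$-vertex $\Delta$-regular forest know $n$ and have distinct identifiers from $\{1,\dots,n^c\}$, for a constant $c\ge1$. A \emph{$t(n)$-round algorithm} determines the labels at $x$ from $B(x,t(n))$ with its inputs and identifiers. We write $\Pi\in\local(O(t(n)))$ if some $O(t(n))$-round algorithm always produces a solution. For fixed $\ell$, one can color the vertices with $O(1)$ colors in $O(\log^*n)$ rounds so that vertices within distance $\ell$ get different colors \cite{Lin}.

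\subsection{Measurable combinatorics}

A \emph{Borel forest} is a $\Delta$-regular forest on a Polish space, with half-edges $(x,1),\dots,(x,\Delta)$ at $x$ and a Borel pairing. It has \emph{growth $O(g)$} if $\sup_x|B(x,r)|=O(g(r))$. A set is \emph{invariant} if it is a union of components.

\begin{definition}[Scheme]\label{def:scheme}
A \emph{rule} at $x$ consists of a radius $R$ and a map that takes an input on $B(x,R)$ to a labeling of the half-edges at $x$. We address vertices by the half-edge numbers on the path from $x$, so that rules range over a fixed countable set. A \emph{Borel scheme} is a Borel assignment of rules to the vertices that produces a solution for every input. A \emph{Baire scheme} is a Borel scheme on an invariant comeager Borel set.

We write $\Pi\in\borel[g]$, respectively $\Pi\in\baire[g]$, if every Borel forest of growth $O(g)$ has a Borel, respectively Baire, scheme for $\Pi$.
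\end{definition}

The radii in a scheme need not be bounded. For problems without inputs, $\baire[\Delta^r]$ is the class $\baire$ of \cite{BCG}. Indeed, virtual half-edges can be eliminated by attaching infinite branches to them, keeping the original space clopen.

The next lemma is Bernshteyn's simulation argument \cite{Ber}.

\begin{lemma}\label{lem:sim}
If $g(r)=o(r^k)$, then $\local(O(n^{1/k}))\subseteq\borel[g]$. If $g$ is subexponential, then $\local(O(\log n))\subseteq\borel[g]$.
\end{lemma}
\begin{proof}
Take a Borel forest of growth $O(g)$ and an algorithm with $t=\lceil Cn^{1/k}\rceil$, respectively $t=\lceil C\log n\rceil$, rounds. Fix $n$ so large that all balls of radius $2t+4$ have at most $n$ vertices. Borel graphs of maximum degree less than $n$ have Borel $n$-colorings \cite{KST}. So there is a Borel map to $\{1,\dots,n\}$ that is injective on all balls of radius $t+2$. Run the algorithm for size $n$ with these identifiers. At a vertex $x$ and its neighbors, it behaves as on the forest $B(x,t+2)$ padded to size $n$ with isolated vertices. Hence all constraints are satisfied.
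\end{proof}

\section{$\baire[g]=\local(O(n^{1/k}))$}\label{sec:chain}

Fix $\Pi=(I,\Sigma,\V,\E)$. We pass through a version of the condition of Chang and Pettie \cite{CP,Cha}, expressed with sets of labels as in \cite{BCM}.

\paragraph{Combinatorial condition -- chains.}
Given $\iota_0,\dots,\iota_{\Delta-1}\in I$ and $A_1,\dots,A_{\Delta-1}\subseteq\Sigma$, their \emph{rake} is the set of all $b\in\Sigma$ for which there is a configuration $\{(\iota_j,a_j):0\le j<\Delta\}$ with $(b,a_0)\in\E$ and $a_j\in A_j$ for $j\ge1$. A family $\cS$ of subsets of $\Sigma$ is \emph{closed} if it contains $\Sigma$ and all rakes of its members. It is \emph{consistent} if for all $\iota_1,\dots,\iota_\Delta\in I$ and $A_1,\dots,A_\Delta\in\cS$ there is a configuration $\{(\iota_j,a_j):1\le j\le\Delta\}$ with $a_j\in A_j$.

A \emph{letter} over $\cS$ describes one vertex of a path. It has a left half-edge, a right half-edge and $\Delta-2$ side half-edges, with an input on each half-edge and a set from $\cS$ on each side half-edge. For a letter $x$, let $\rel x$ be the set of pairs (left label, right label) that extend to a configuration with these inputs and with side labels in the given sets. For a nonempty word, put
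\[\rel{x_1\cdots x_m}=\rel{x_1}\circ\E\circ\cdots\circ\E\circ\rel{x_m}.\]
A \emph{cut} of a word $w$ is a pair of sets $(A,B)$ with $A\times B\subseteq\E\circ\rel w\circ\E$.

Fix $\ell$, depending only on $|\Sigma|$, such that every word $w$ of length at least $\ell$ factors as
\begin{equation}\label{eq:idem}
w=w'zw'',\qquad z\text{ nonempty},\qquad \rel{zz}=\rel z .
\end{equation}
Such an $\ell$ exists by Ramsey's theorem: color each pair of positions by the relation of the subword between them, and take a monochromatic triangle.

\begin{definition}[Chain]
A \emph{$k$-chain} is a sequence $\cS_1\subseteq\dots\subseteq\cS_k$ of closed consistent families such that, for $i<k$, every word over $\cS_i$ of length at least $\ell$ has a cut with both sets in $\cS_{i+1}$.
\end{definition}

\begin{theorem}\label{thm:tfae}
Let $k\ge2$, $g(r)/r^{k-1}\to\infty$ and $g(r)/r^k\to0$. The following are equivalent:
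\begin{enumerate}
\item[(a)] $\Pi\in\local(O(n^{1/k}))$;
\item[(b)] $\Pi\in\borel[g]$;
\item[(c)] $\Pi\in\baire[g]$;
\item[(d)] $\Pi$ has a $k$-chain.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:sim} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Proposition~\ref{pr:alg} gives (d)$\Rightarrow$(a). The main step is (c)$\Rightarrow$(d), which is Theorem~\ref{thm:nec}.

\subsection{Sufficiency}

The following is the rake-and-compress method \cite{MR,CP,Cha}. We include the proof for our form of the condition.

\begin{proposition}\label{pr:alg}
If $\Pi$ has a $k$-chain, then $\Pi\in\local(O(n^{1/k}))$. If also $k>2^{|\Sigma|}$, then $\Pi\in\local(O(\log n))$.
\end{proposition}
\begin{proof}
We remove vertices in phases. At a remaining vertex, each virtual half-edge carries the set $\Sigma$, and each half-edge leading to a removed vertex carries a set assigned at the time of removal. Phase $i$ starts with all sets in $\cS_i$. It consists of $m$ rake steps and one compress step, where $m$ is chosen below. Degrees refer to the remaining forest.

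A \emph{rake step} removes all vertices of degree at most $1$, except that one vertex of each two-vertex component is kept. A removed vertex of degree $1$ puts the rake of its inputs and sets on the half-edge of its neighbor. This set lies in $\cS_i$.

The \emph{compress step} treats each maximal path of degree-$2$ vertices with at least $\ell$ vertices. Choose a maximal set of \emph{separators} on it that are at pairwise distance more than $\ell$ and have at least $\ell$ vertices of the path on each side. With a precomputed distance coloring this takes $O(1)$ rounds. The rest of the path falls into segments of between $\ell$ and $2\ell$ vertices. Each segment spells a word over $\cS_i$. Remove it, and put the two sets of a cut from $\cS_{i+1}$ on the half-edges of its two neighbors. The separators become isolated.

When all vertices are gone, label them in reverse order, always respecting the sets. This is possible by consistency for a vertex removed with degree $0$, by the definition of a rake for a vertex removed with degree $1$, and by the definition of a cut for a segment. Each phase costs $O(m)$ rounds.

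Let $n_i$ be the number of nonisolated vertices at the start of phase $i$, and let $\lambda$ be the number of vertices of degree at most $1$ after its rake steps. A vertex of degree at most $1$ after a rake step has lost a neighbor in that step. Going back through the steps, each of our $\lambda$ vertices has its own path of $m$ vertices raked in this phase. Thus $\lambda\le n_i/m$. The remaining forest has at most $\lambda$ vertices of degree at least $3$, and at most $2\lambda$ maximal paths of degree-$2$ vertices. Therefore
\[n_{i+1}\le2\lambda+2\lambda(\ell-1)\le 2\ell n_i/m .\]
Moreover, if $n_i<m$, then the rake steps of phase $i$ remove everything. For $m=\lceil2\ell n^{1/k}\rceil$ we have $n_k\le n^{1/k}<m$, which proves the first claim.

If $k>2^{|\Sigma|}$, then $\cS_i=\cS_{i+1}$ for some $i$, and this family can be used in every phase. With $m=4\ell$ there are $O(\log n)$ phases.
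\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:inputs}]
Part 1 for $k\ge2$ is Theorem~\ref{thm:tfae}. For $k=1$, use Lemma~\ref{lem:sim} and note that a problem in $\baire[g]$ is solvable on every finite forest, hence in $O(n)$ rounds.

If $g$ is superpolynomial and $\Pi\in\baire[g]$, then Theorem~\ref{thm:nec} gives a $k$-chain for every $k\ge2$. So $\Pi\in\local(O(\log n))$. The converse follows from Lemma~\ref{lem:sim} in part 2, and from Proposition~\ref{pr:full} in part 3.
\end{proof}

\subsection{The growth assumptions}\label{ss:examples}

\begin{example}
Even without inputs, $\local(O(\sqrt n))\subsetneq\baire[r]\subsetneq\local(O(n))$. The inclusions were shown above. The second is strict because the graph of an irrational rotation has no Baire measurable $2$-coloring.

For the first, take the configurations $\{\mathrm{out},\mathrm{in},\dots,\mathrm{in}\}$ and $\{\mathrm{line},\mathrm{line},\mathrm{in},\dots,\mathrm{in}\}$, and allow the edges in--out and line--line. In a Borel forest of linear growth, each component has finitely many ends. If it has two, label the path between them with ``line'' and direct all other vertices towards that path. If it has one, direct all vertices towards it. Any other component has a canonical finite nonempty subset: the whole component, or the vertices with at least three infinite branches. So we can select a virtual half-edge or an end in a Borel way and direct all vertices towards it. Hence the problem is in $\borel[r]$.

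It has no $2$-chain. By consistency, both sets of a cut from $\cS_2$ would contain ``in''. But the label ``in'' to the left of a path makes every vertex of the path point to the left, and so forces ``out'' to its right.
\end{example}

\begin{example}
Part 3 fails with inputs. Let $I=\{0,1,\to\}$, and let each vertex output a bit. A vertex whose inputs all equal a bit $b$ must output $b$. A vertex with at least two arrows is a \emph{copier}: unless one of its arrows is virtual, it must agree with a neighbor to which it points.

Call a vertex \emph{terminal} if it is not a copier, has a virtual arrow, or is one of two copiers pointing at each other. Terminals output their forced bit, or $0$. Walks along arrows through nonterminals branch and never backtrack, so every vertex reaches a terminal in $O(\log n)$ steps. Copying along shortest such walks solves the problem in $O(\log n)$ rounds.

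On $T$, however, no rule of radius $R$ at $x$ can work. Put arrows on exactly the outward half-edges in $B(x,R)$, and force the bit $b$ at distance $R+1$. Then $x$ must output $b$ without seeing it.
\end{example}

\section{$\baire[g]$ implies a chain}\label{sec:nec}

\begin{theorem}\label{thm:nec}
Let $k\ge2$ and $g(r)/r^{k-1}\to\infty$. Every $\Pi\in\baire[g]$ has a $k$-chain.
\end{theorem}

Bernshteyn's category argument, presented in \cite{BCG}, places two finite patterns of the Bernoulli shift at an arbitrary large distance. We build a forest of growth $O(g)$ in which this can be done at each of $k-1$ nested levels. Its building blocks resemble the finite lower-bound trees of \cite{CP,BBC}.

\subsection{Basic setup}

Fix $k$ and $g$ as in the theorem, and an integer $D\ge1$. A \emph{standard branch} is a complete infinite rooted $(\Delta-1)$-ary tree whose vertices have values in $\{0,\dots,kD-1\}$, subject to two rules. The children of a vertex of value $0$ have value $0$. The children of a vertex of value $j>0$ have value $j-1$, except that exactly one has value $j$ if $D$ divides $j$.

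A downward path with positive values descends fewer than $kD$ times, and can repeat only the values $D,2D,\dots,(k-1)D$. It is determined by its first vertex, the choices at the descents and the numbers of repetitions. So a connected set of positive vertices in a standard branch, of diameter at most $2r$, has size at most
\[\mu(r)=\Delta^{kD}(2r+1)^{k-1}.\]
After multiplying $g$ by a constant, we may assume that $g\ge1+\Delta\mu$.

For $\rho:T\to\{0,\dots,kD\}$, let $T_\rho$ be the spanning forest of $T$ formed by the edges with two positive ends. Let $f_\rho(r)$ be the largest size of a ball of radius $r$ in $T_\rho$.

\begin{definition}[Admissible function]
The function $\rho$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] the values of adjacent vertices differ by at most $1$;
\item[(A2)] for $0<i<k$, each vertex of value $iD$ has at least two neighbors of value at least $iD$;
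\item[(A3)] there is a finite nonempty subtree $K$ such that each component of $T\setminus K$, rooted next to $K$, is a standard branch;
\item[(A4)] $f_\rho\le g$.
\end{enumerate}
\end{definition}

An example is a vertex of value $kD$ surrounded by $\Delta$ standard branches with root value $kD-1$. By (A3), every admissible $\rho$ satisfies
\begin{equation}\label{eq:slack}
f_\rho(r)\le|K|(1+\Delta\mu(r))=o(g(r)).
\end{equation}

Let $Y$ be the set of pairs $y=(\rho,\omega)$ such that $\rho$ is a pointwise limit of admissible functions and $\omega\in2^\Gamma$ has trivial stabilizer. Such $\omega$ form a dense $G_\delta$ set. So $Y$ is Polish, and $\Gamma$ acts on it freely by homeomorphisms. Define a Borel forest $\cT$ on $Y$ by pairing $(y,j)$ with $(s_j\cdot y,j)$ when $\rho(1)$ and $\rho(s_j)$ are positive. The map $\gamma\mapsto\gamma^{-1}\cdot y$ identifies $T_\rho$ with the restriction of $\cT$ to the orbit of $y$. Since (A4) passes to limits, $\cT$ has growth $O(g)$.

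A \emph{pattern} $p$ is the restriction of a pair $(\rho,\omega)$, with $\rho$ admissible, to a finite subtree of $T$. The set $[p]$ of its extensions in $Y$ is nonempty and open. The restriction of any point of $Y$ to a finite subtree is a pattern.

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $0<i<k$ and let $p,p'$ be patterns. Let $P,P'$ be paths in their respective domains, starting at $u,u'$, each with at least one edge and with all values at least $iD$. For every sufficiently large $L$, there are $\gamma\in\Gamma$ and a pattern extending $p$ and $\gamma\cdot p'$ in which the path from $u$ to $\gamma u'$ has $L$ edges, begins with $P$, ends with the reverse of $\gamma P'$, and has all values at least $iD$.
\end{lemma}
\begin{proof}
Take admissible functions $\rho,\rho'$ witnessing the patterns, with subtrees $K,K'$ as in (A3). By (A1) and (A2), the set $\{\rho\ge iD\}$ induces a graph of minimum degree at least $2$. So $P$ extends to a ray in this set. The ray eventually runs down a standard branch. Redirect it there, after the end of $P$, so that it descends to the value $iD$ and keeps that value. Call the result $u=u_0,u_1,\dots$, and define $u'_0,u'_1,\dots$ likewise.

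Write $L=m+m'+1$ with $m,m'$ both large. In disjoint copies of $(T,\rho)$ and $(T,\rho')$, delete the edges $u_mu_{m+1}$ and $u'_{m'}u'_{m'+1}$. Keep the sides containing $u$ and $u'$, and join $u_m$ to $u'_{m'}$. The new tree is $\Delta$-regular and contains $K$, $K'$ and both patterns. Properties (A1) and (A2) hold because the four vertices involved have value $iD$. Property (A3) holds for the smallest subtree containing $K\cup K'$.

For (A4), use \eqref{eq:slack} to choose $r_0$, independent of $m$ and $m'$, such that $f_\rho(r)+f_{\rho'}(r)\le g(r)$ for $r\ge r_0$. A ball of radius $r$ meets each side in a subset of an old ball of radius $r$. This settles the balls with $r\ge r_0$, and those lying on one side. Any other ball lies within distance $2r_0$ of the new edge. For large $m,m'$ it meets each side inside a standard branch, so its size is at most $2\mu(r)\le g(r)$.

Finally, keep the colors of the edges incident to the two patterns, and extend them to a proper $\Delta$-edge coloring of the new tree. This can be done by first coloring the connecting path, using $\Delta\ge3$, and then working outwards. The coloring identifies the new tree with $T$ by a map that is the identity on the domain of $p$ and a left translation on the domain of $p'$. The images are disjoint, so the $\omega$-parts have a common extension.
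\end{proof}

Now suppose that $\cT$ has a Baire scheme for $\Pi$. There is a $\Gamma$-invariant comeager set $C\subseteq Y$ on which the rule is defined and depends continuously on the point \cite[8.38]{Kec}. For $y=(\rho,\omega)\in C$ and an input $\iota$ on $T$, the scheme gives a solution $c(y,\iota)$ on $T_\rho$. It satisfies $c(\gamma\cdot y,\gamma\cdot\iota)=\gamma\cdot c(y,\iota)$.

\subsection{Problems without inputs}

We first recover the remaining part of \eqref{eq:old}. A nonempty set $\V'\subseteq\V$ is \emph{full} if, on every sufficiently long path, any labeling of the two end vertices by configurations from $\V'$ extends to a solution using only $\V'$. We use one implication of a theorem of Bernshteyn, proved in \cite[Section 4.1]{BCG}: a problem without inputs that has a full set has a Borel solution on an invariant comeager set in every Borel forest.

\begin{proposition}\label{pr:full}
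If $\Pi\in\local(O(\log n))$ has no inputs, then it has a full set. Hence it lies in $\baire[\Delta^r]$.
\end{proposition}
\begin{proof}
Build $\cT$ with $k=|\V|+2$, $D=1$ and $g(r)=(r+1)^k$. It has a Borel solution by Lemma~\ref{lem:sim}. For $1\le j\le k$, let $U_j$ be the set of configurations at points of $C$ with $\rho(1)\ge j$. These sets are nonempty and decreasing, so $U_i=U_{i+1}$ for some $i<k$.

Take two configurations from $U_{i+1}$, each with a chosen label. By continuity, each is determined by a pattern at a vertex of value at least $i+1$. Apply Lemma~\ref{lem:glue}, with $P,P'$ the edges carrying the chosen labels. For every large $L$, a point of $C$ extending the resulting pattern joins the two configurations by a path of $L$ edges labeled from $U_i$. There are finitely many choices of configurations and labels, so $U_i$ is full.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

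Let $D=2^{|\Sigma|}$. A \emph{condition} is a pair $(p,\iota)$, where $p$ is a pattern and $\iota$ is an input on finitely many half-edges of $T$. It \emph{forces} a property if $c(y,\iota')$ has that property for all $y\in C\cap[p]$ and all inputs $\iota'\supseteq\iota$. Such $y$ and $\iota'$ always exist. Forcing is preserved under extending and translating conditions.

For a half-edge $h$ at $u$, let $T_h$ be the component of $T\setminus\{u\}$ to which $h$ leads. For $1\le m\le kD$, let $\cF_m$ be the family of sets $A\subseteq\Sigma$ with the following property:
\begin{quote}
For every pattern $p$ and every half-edge $h$ at a vertex of $p$ of value at least $m$, some condition $(p',\iota)$, with $p'\supseteq p$ and $\iota$ supported at vertices of $T_h$, forces the label of $h$ to lie in $A$.
\end{quote}
These families increase with $m$ and contain $\Sigma$. We can force sets on several half-edges $h$ at once if the trees $T_h$ are disjoint: extend the pattern successively and take the union of the inputs.

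\begin{lemma}\label{lem:rake}
The family $\cF_{kD}$ is consistent. For $m<kD$, every rake of members of $\cF_m$ lies in $\cF_{m+1}$.
\end{lemma}
\begin{proof}
At a vertex of value $kD$, place the given inputs and force the given $\Delta$ sets. Any realization of this condition provides the required configuration.

Now let $h$ be at a vertex $u$ of value at least $m+1$. Extend the pattern to the neighbor $v$ across $h$. Its value is at least $m\ge1$, so $uv$ is an edge of the forest. Place the given inputs at $v$ and force the given sets on its other $\Delta-1$ half-edges. This forces the label of $h$ into their rake, using only inputs in $T_h$.
\end{proof}

\begin{lemma}\label{lem:cut}
For $0<i<k$, every word $w$ over $\cF_{iD}$ of length at least $\ell$ has a cut with both sets in $\cF_{iD+1}$.
\end{lemma}
\begin{proof}
Given a path in a pattern with all values at least $iD$, we can \emph{write} a word over $\cF_{iD}$ on its interior vertices. To do so, place the inputs of each letter at its vertex and force its side sets. This forces the left and right labels at a vertex with letter $x$ to form a pair in $\rel x$. All inputs used lie in the middle component of $T$ minus the first and last edges of the path.

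Factor $w=w'zw''$ as in \eqref{eq:idem}. We first find a condition that determines the labels of an edge in the middle of a power of $z$.

Choose $y\in C$ and an edge $v_0v_1$ with both values at least $iD$. By continuity, some finite restriction of $y$ determines the rules at $v_0$ and $v_1$. Let $R$ bound their radii, and let $N>R$ be a multiple of $|z|$. Extend the pattern to contain a path $v_{-N},\dots,v_{N+1}$ with all values at least $iD$, and write $z^{2N/|z|}$ on its interior. Then assign arbitrary values to all unassigned inputs within distance $R$ of $\{v_0,v_1\}$. The resulting condition $(p^*,\iota^*)$ forces definite labels on the edge $v_0v_1$, say $a$ at $v_0$ and $b$ at $v_1$, with $(a,b)\in\E$. Since $N>R$, the input $\iota^*$ still lies in the middle component. Put
\[A=\{x:(x,a)\in\E\circ\rel{w'z}\},\qquad B=\{x:(b,x)\in\rel{zw''}\circ\E\}.\]
As $\rel{w'z}\circ\E\circ\rel{zw''}=\rel{w'zzw''}=\rel w$, the pair $(A,B)$ is a cut of $w$.

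To see that $A\in\cF_{iD+1}$, take a pattern $p$ and a half-edge $h$ at a vertex $u$ of value greater than $iD$. Extend $p$ to contain the edge $P$ of $h$. Apply Lemma~\ref{lem:glue} to $p$ and $p^*$, with $P'=(v_0,v_{-1},\dots,v_{-N})$ and $L=|w'|+j|z|$ for a large $j$. Let $u=u_0,\dots,u_L=\gamma v_0$ be the resulting path. Write $w'z^{j-N/|z|}$ on $u_1,\dots,u_{L-N}$, and add the input $\gamma\cdot\iota^*$. The two inputs lie in $T_h$, on opposite sides of the edge $u_{L-N}u_{L-N+1}$, so they are compatible.

Now $w'z^j$ is written on $u_1,\dots,u_L$, and the right label at $u_L$ is forced to be $a$. Since $\rel{w'z^j}=\rel{w'z}$, the label of $h$ is forced to lie in $A$. The proof for $B$ is the same, with $P'=(v_1,\dots,v_{N+1})$ and $L=|w''|+j|z|$, reading the path towards $u$.
\end{proof}

For $1\le i\le k$, let $\cS_i$ be the smallest closed family containing $\cF_{(i-1)D+1}$. There are only $D$ subsets of $\Sigma$, so it is reached after at most $D-1$ rounds of adding rakes. Lemma~\ref{lem:rake} gives
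\[\cF_{(i-1)D+1}\subseteq\cS_i\subseteq\cF_{iD}.\]
Thus the families $\cS_i$ are increasing and consistent. By Lemma~\ref{lem:cut}, they form a $k$-chain. \qed

\section{Borel inputs}\label{sec:hard}

Formally, $\Pi\in\bin$ if every Borel forest with a Borel input has a Borel solution on an invariant comeager Borel set. Let $\Phi_e$ be the $e$-th oracle machine, and put
\[\mathcal P=\{e:\forall\alpha\in2^\N\ \exists\beta\in2^\N\ \ \Phi_e^{\alpha\oplus\beta}\text{ is total}\}.\]
This set is $\Pi^1_2$-complete (cf.\ \cite{CC}). Indeed, every $\Pi^1_2$ predicate has the form $\forall\alpha\,\exists\beta\,R$ with $R\in\Pi^0_2$, and $\Pi^0_2$ predicates are uniformly totality statements. We reduce $\mathcal P$ to $\bin$.

The input will supply $\alpha$, and the solution will supply $\beta$ and a computation table. A forest contains no grid on which to write the table. But a labeling that is constant along generically ergodic lines descends to a quotient, and this quotient can be a grid. We also give the solver a way to escape whenever the quotient is not grid-like.

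Three devices have precedents. Ergodic equality constraints occur in work on Borel constraint satisfaction \cite{Tho}. Partial $2$-colorings are used in \cite{W26} to test whether a line meets a set. Output colorings are used in \cite{CDRS} to show that two walks have different endpoints.

\subsection{A problem on the free group}

Fix a free subgroup $F=\langle a,b,t,u,v\rangle$ of $\Gamma$ of rank $5$. In a free action of $F$, an \emph{$s$-line} is an orbit of $\langle s\rangle$.

\begin{lemma}\label{lem:parity}
If a Borel set $B$ meets every $s$-line, where $s$ is a generator, then there is a Borel map $p$ to $\{0,1\}$ with $p(sx)\ne p(x)$ for all $x\notin B$.
\end{lemma}
\begin{proof}
Take the parity of the least $n\ge0$ with $s^nx\in B$. If there is none, take the parity of the least $n>0$ with $s^{-n}x\in B$.
\end{proof}

Let $M_e$ be a nonhalting one-tape machine that starts with $(\alpha(m),\beta(m))$ in cell $m\ge0$. It marks cell $m$ once it has verified that $\Phi_e^{\alpha\oplus\beta}(0),\dots,\Phi_e^{\alpha\oplus\beta}(m)$ converge. Its \emph{table} assigns to $(m,n)\in\N^2$ the content of cell $m$ at time $n$, including the state if the head is there, and assigns $\#$ to the rest of $\Z^2$. For fixed $\alpha$, the tables are exactly the arrays that obey the following \emph{table rules}:
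\begin{itemize}
\item the entry is $\#$ if and only if a coordinate is negative;
\item for $m\ge0$, the entry at $(m,0)$ is an initial one with first bit $\alpha(m)$, with the head present if and only if $m=0$;
\item for $m,n\ge0$, the entry at $(m,n+1)$ follows from those at $(m-1,n)$, $(m,n)$, $(m+1,n)$ by the transition function.
\end{itemize}

We define a problem $Q_e$ on free actions of $F$. The input at a point $x$ is
\[\iota(x)=(\sigma(x),\tau(x),\varepsilon(x))\in J=\{-,0,+\}^2\times\{0,1\},\]
to be read as $(\operatorname{sgn}m,\operatorname{sgn}n,\alpha(m))$. The table rules make sense at $x$, with $a$ and $b$ as the horizontal and vertical steps. The input is \emph{legal} at $x$ if $\iota(tx)=\iota(x)$, $\sigma(bx)=\sigma(x)$, $\tau(ax)=\tau(x)$, and
\[(\sigma(x),\sigma(ax)),\ (\tau(x),\tau(bx))\in\{(-,-),(-,0),(0,+),(+,+)\}.\]
Each point outputs a bit $p(x)$ and one of two modes. The mode must be preserved by all five generators.

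\paragraph{Escape mode.} For $s\in\{t,u,v\}$, the point outputs a color $c_s(x)\in\{1,2,3,4\}$ with $c_s(sx)=c_s(x)$. It is a \emph{defect} if one of the following holds:
\begin{enumerate}
\item[(D1)] $c_u(sx)\ne c_u(x)$ for some $s\in\{a,b,t,v\}^{\pm1}$;
\item[(D2)] $c_t(wx)\ne c_t(x)$ for some $w\in W=\{ata^{-1},a^{-1}ta,btb^{-1},b^{-1}tb,aba^{-1}b^{-1}\}$;
\item[(D3)] $c_v(bx)\ne c_v(x)$;
\item[(D4)] the input is not legal at $x$.
\end{enumerate}
We require $p(ux)\ne p(x)$ unless $x$ is a defect.

\paragraph{Computing mode.} The point outputs $q(x)$, which is a table entry or the symbol ``off''. We require that $q(tx)=q(x)$, that being off is invariant under $a$ and $b$, and that points with $\sigma=\tau=0$ are not off. The table rules must hold at all points that are not off. A point is \emph{done} if it is off, has $\sigma=-$, or has a marked entry. We require $p(vx)\ne p(x)$ unless $x$ is done.

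\subsection{Necessity}

\begin{proposition}\label{pr:no}
If $e\notin\mathcal P$, then there are a free continuous action of $F$ on a Polish space and a continuous input for which $Q_e$ has no Borel solution on an invariant comeager set.
\end{proposition}
\begin{proof}
Let $X$ consist of the pairs $(\pi,\omega)$, where $\omega\in2^F$ has trivial stabilizer and $\pi=(\pi_1,\pi_2):F\to\Z^2$ satisfies, for all $\gamma\in F$,
\[\pi(a\gamma)=\pi(\gamma)+(1,0),\quad \pi(b\gamma)=\pi(\gamma)+(0,1),\quad \pi(t\gamma)=\pi(\gamma),\quad \pi_1(v\gamma)=\pi_1(\gamma).\]
Here $F$ acts by $(\delta x)(\gamma)=x(\gamma\delta)$. Call $\pi(1)$ the \emph{position} of the point. A \emph{fiber} is the set of points with a given position, and a \emph{column} is the set of points with a given $\pi_1(1)$. Choose $\alpha$ witnessing $e\notin\mathcal P$, extended by zeros to $\Z$. Points of position $(m,n)$ get the input $(\operatorname{sgn}m,\operatorname{sgn}n,\alpha(m))$, which is legal everywhere.

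Let $(s,Z)$ be $t$ and a fiber, $v$ and a column, or $u$ and $X$. We claim that for nonempty open $U,U'\subseteq Z$, we have $U\cap s^{-N}U'\ne\emptyset$ for all large $N$. For basic open sets, this asks us to combine labelings of two disjoint balls in the tree on $F$, joined by a path of $s$-edges. The constraint along this path is equality of positions, equality of first coordinates, or nothing, and it can be met by the choice of $Z$. The labeling then extends outwards, proving the claim. By the topological zero--one law \cite[8.46]{Kec}, every finite-valued Borel function invariant under $s$ or $s^2$ is constant on a comeager subset of $Z$.

Suppose that there is a solution. After discarding an invariant meager set, the mode is constant. In escape mode we may also assume that $c_u$ is constant, $c_t$ is constant on fibers, and $c_v$ is constant on columns. Elements of $W$ preserve fibers and $b$ preserves columns, so there are no defects. Then $p$ is $u^2$-invariant and is reversed by $u$, a contradiction.

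In computing mode we may assume that $q$ is constant on fibers. It is never off, so it is the table of $M_e$ for $\alpha$ and some $\beta$. Some cell $m\ge0$ is never marked. On that column, $p$ is $v^2$-invariant and is reversed by $v$, again a contradiction.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{pr:yes}
Let $e\in\mathcal P$. Let a countable group $G\ge F$ act in a Borel way on a Polish space $X$, with $F$ acting freely. For every Borel input, $Q_e$ has a Borel solution on a $G$-invariant comeager Borel set.
\end{proposition}
\begin{proof}
Call a Borel set $A$ \emph{negligible} if $GA$ is meager. These sets form a $G$-invariant $\sigma$-ideal. A disjoint family of nonnegligible Borel sets is countable, since each $\gamma\in G$ sends only countably many of them to nonmeager sets. Whenever we discard a negligible set, we discard its $G$-saturation.

Take a maximal disjoint family of nonnegligible $F$-invariant Borel sets that have Borel solutions in escape mode. Use these solutions, and let $X_1$ be the rest of $X$. Every $F$-invariant Borel subset of $X_1$ with such a solution is negligible. We solve the problem on $X_1$ in computing mode.

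\emph{Step 1: for Borel $B\subseteq X_1$, the set $FB\setminus\langle u\rangle B$ is negligible.}
Let $A=\langle u\rangle B$, and let $Z$ be the union of the $F$-orbits meeting both $A$ and its complement. Two $u$-lines are adjacent if a generator or its inverse sends a point of one to the other. For $x\in Z$, let $d(x)$ be the distance from the line of $x$ to the nearest line with the other value of $1_A$. Let $c_u$ encode $(1_A,\ d\bmod2)$, and let $c_t,c_v$ be constant. A line with $d=1$ has a neighbor with the other value of $1_A$. A line with $d>1$ has a neighbor with distance $d-1$. So every $u$-line in $Z$ contains a defect of type (D1). Lemma~\ref{lem:parity} gives a solution in escape mode on $Z$. Hence $Z$ is negligible, and it contains $FB\setminus A$.

\emph{Step 2: defects are negligible.}
Let $c_t,c_v$ be any Borel $4$-colorings of $X_1$ invariant under $t$ and $v$, respectively. Let $c_u$ be constant, and let $B$ be the set of defects. By Step 1, after discarding a negligible set, every $u$-line in $FB$ meets $B$. Lemma~\ref{lem:parity} gives a solution in escape mode there, so $B$ is negligible. Thus, modulo negligible sets, the input is legal, every $t$-invariant Borel set is invariant under $W$, and every $v$-invariant Borel set is invariant under $b$.

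\emph{Step 3: the grid.}
Let $H=\langle a,b,t\rangle$, and let $N$ be the normal closure of $t$ and $aba^{-1}b^{-1}$ in $H$, so that $H/N=\Z^2$. Consider Borel subsets of $X_1$ modulo negligible sets, and let $\mathfrak A$ consist of the classes fixed by $t$. Each has a $t$-invariant representative, so is fixed by $W$. If $A\in\mathfrak A$ and $s\in\{a,b\}^{\pm1}$, then $s^{-1}tsA=A$, so $sA\in\mathfrak A$. Hence $H$ acts on $\mathfrak A$, and $N$ acts trivially. The level sets of $\iota$ represent elements of $\mathfrak A$. After discarding a negligible set, the input is therefore legal everywhere, and $\iota(wx)=\iota(x)$ for all $w\in N$.

It follows that in the array $(m,n)\mapsto\iota(a^mb^nx)$, the sign $\sigma$ depends only on $m$ and the sign $\tau$ only on $n$. By legality, each vanishes for at most one value of its argument. If both signs vanish at $a^{-m}b^{-n}x$, call $(m,n)$ the \emph{position} of $x$, and put
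\[\alpha_x(j)=\varepsilon(a^{j-m}b^{-n}x)\qquad(j\ge0).\]
The signs at $x$ are then $\operatorname{sgn}m$ and $\operatorname{sgn}n$. Having a position is $H$-invariant, and so is $\alpha_x$. The generators $a,b,t$ change the position by $(1,0)$, $(0,1)$, $(0,0)$.

\emph{Step 4: the computation.}
Since $e\in\mathcal P$, the Jankov--von Neumann theorem \cite[18.1]{Kec} gives a map $\alpha\mapsto\beta(\alpha)$, measurable for the $\sigma$-algebra generated by the analytic sets, such that $\Phi_e^{\alpha\oplus\beta(\alpha)}$ is total. If $x$ has no position, let $q(x)$ be off. Otherwise let $q(x)$ be the entry at its position in the table for $(\alpha_x,\beta(\alpha_x))$. All constraints on $q$ hold. Extend $q$ by a constant to $X$. Analytic sets have the Baire property \cite[21.6]{Kec}, so the maps $x\mapsto q(\gamma x)$, $\gamma\in G$, are all Borel on one comeager Borel set $C$. Then $q$ is Borel on $GC$, and we discard the complement of $GC$.

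Every $b$-line contains a done point, because every cell is eventually marked. Let $Z$ be the union of the $v$-lines without a done point. By Step 2, each set $Z\setminus b^nZ$, $n\in\Z$, is negligible. These sets cover $Z$, since $Z$ contains no whole $b$-line. Discard $Z$ and obtain $p$ from Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

It remains to write $Q_e$ as an LCL problem $\Pi_e$. Choose $r$ so that the constraints of $Q_e$ at $x$ involve only points $\gamma x$ with $\gamma$ of length at most $r$ in $\Gamma$. The input on a half-edge is a color $j\in\{1,\dots,\Delta\}$ and an element of $J$. A vertex is \emph{sound} if its half-edges have distinct colors and the same element of $J$. Other vertices output a symbol compatible with every label.

A sound vertex chooses a map $\varphi$ that assigns an input and an output of $Q_e$ to each $\gamma$ of length at most $r$. This map must satisfy the constraints of $Q_e$ at $1$, and $\varphi(1)$ must have the input of the vertex. The half-edge of color $j$ gets the label $(j,\varphi)$. Labels $(j,\varphi)$ and $(j',\varphi')$ are compatible if $j\ne j'$, or if $\varphi(\gamma s_j)=\varphi'(\gamma)$ whenever both sides are defined. The problem $\Pi_e$ is computable from $e$.

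Suppose that $e\notin\mathcal P$. Induce the action from Proposition~\ref{pr:no} to a free continuous action of $\Gamma$, in which the original space is clopen, and extend the input by a constant. Color the Schreier forest by the generators. Any solution of $\Pi_e$ satisfies $\varphi_x(\gamma)=\varphi_{\gamma x}(1)$, by induction on the length of $\gamma$, and so gives a solution of $Q_e$. Hence $\Pi_e\notin\bin$.

Suppose that $e\in\mathcal P$, and take a Borel forest with a Borel input. Keep the edges between sound vertices whose two half-edges have the same color. Attach a new properly colored infinite branch for each missing color at each vertex. This gives a free Borel action of $\Gamma$ on a Polish space in which the original space is clopen. Give new and unsound vertices a constant input from $J$. The original forest has a finite Borel edge coloring \cite{KST}, so it is generated by finitely many Borel involutions. Extend them by the identity, and let $G$ be the group that they generate together with $\Gamma$. Proposition~\ref{pr:yes} solves $Q_e$ on a $G$-invariant comeager set. Reading off $\varphi$ at each sound vertex solves $\Pi_e$ on an invariant comeager subset of the original forest. Hence $\Pi_e\in\bin$. \qed

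\end{document}
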